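\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\declaretheorem[name=Theorem]{maintheorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\declaretheorem[name=Corollary, sibling=maintheorem]{maincorollary}
\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Proposition, sibling=theorem]{proposition}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[name=Conjecture, sibling=theorem]{conjecture}
\declaretheorem[name=Definition, style=definition, sibling=theorem]{definition}
\declaretheorem[name=Remark, style=remark, sibling=theorem]{remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rec}{rec}
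\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Stanley monotonicity for $h^*$-vectors of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur and Larson attach an $h^*$-vector to a loopless matroid and a generalized
permutohedron. They conjecture that it increases with the polytope, as Stanley
proved for the $h^*$-vector of a lattice polytope. We study this conjecture
through the polytopal complexes that a translated Bergman fan selects from a
regular subdivision.

We prove the conjecture for every matroid when both polytopes are ample. The
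main step treats polytopes whose submodular functions differ by at most one, and
needs no ampleness. We also prove the conjecture when the smaller polytope is a
cell of a regular subdivision of the larger one into generalized permutohedra,
and for all pairs of polytopes when the matroid has rank at most three.
Realizability is never assumed. We do not settle the conjecture for arbitrary
pairs in higher rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}

The $h^*$-polynomial of a $d$-dimensional lattice polytope $P\subseteq\R^n$ is
defined by
\[
  \sum_{q\geq0}|qP\cap\Z^n|\,t^q=\frac{h^*(P;t)}{(1-t)^{d+1}}.
\]
Stanley proved that its coefficients are nonnegative \cite{Sta80} and that they
are monotone: if $P\subseteq Q$, then $h^*(P;t)\leq h^*(Q;t)$ \cite{Sta93}.
All inequalities between polynomials in this paper are coefficientwise.

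Let $\sM$ be a loopless matroid on $E=\{1,\ldots,n\}$. A \emph{generalized
permutohedron} is a lattice polytope in $\R^E$ whose edges are parallel to
vectors $e_i-e_j$. Such a polytope $P$ defines a nef line bundle $\cL_P$ on the
permutohedral variety $X_E$. Larson--Li--Payne--Proudfoot \cite{LLPP24}
constructed an Euler characteristic $\chi(\sM,-)$, which for realizable $\sM$ is
the sheaf Euler characteristic on a wonderful variety. Eur--Larson \cite{EL23}
used it to define
\[
  \sum_{q\geq0}\chi(\sM,\cL_P^{\otimes q})\,t^q
  =\frac{h^*(\sM,P;t)}{(1-t)^{d+1}},
\]
where $d$ is the degree of the polynomial $q\mapsto\chi(\sM,\cL_P^{\otimes q})$.
The Boolean matroid gives back $h^*(P;t)$. The $\omega$-invariant of $\sM$,
which comes from Speyer's $f$-vector conjecture, is a coefficient of another of
these polynomials.

Eur--Larson conjectured that both of Stanley's theorems extend to this setting.
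Nonnegativity was proved by Eur--Fink--Larson \cite[Theorem~B]{EFL25}. Our
subject is the second statement.

\begin{conjecture}[Eur--Larson \cite{EL23}]\label{conj:EL}
Let $\sM$ be a loopless matroid on $E$, and let $P\subseteq Q$ be generalized
permutohedra in $\R^E$. Then $h^*(\sM,P;t)\leq h^*(\sM,Q;t)$.
\end{conjecture}

\subsection{Main results}

We call $P$ \emph{ample} if $\cL_P$ is ample, that is, if $P$ has the same
normal fan as the standard permutohedron. Our first result is the conjecture in
the interior of the nef cone, for all matroids.

\begin{restatable}{maintheorem}{thmAmple}\label{thm:ample}
Let $\sM$ be a loopless matroid on $E$, and let $P\subseteq Q$ be ample
generalized permutohedra. Then $h^*(\sM,P;t)\leq h^*(\sM,Q;t)$.
\end{restatable}

For $S\subseteq E$, set $z_P(S)=\max_{x\in P}\sum_{i\in S}x_i$. We say that
$P\subseteq Q$ is a \emph{unit step} if $z_Q(S)\leq z_P(S)+1$ for every $S$.
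Theorem~\ref{thm:ample} is deduced from the next result, in which the polytopes
may have different normal fans and different dimensions.

\begin{restatable}{maintheorem}{thmUnit}\label{thm:unit}
Let $\sM$ be a loopless matroid on $E$, and let $P\subseteq Q$ be a unit step of
generalized permutohedra. Then $h^*(\sM,P;t)\leq h^*(\sM,Q;t)$.
\end{restatable}

The same method applies to a second kind of inclusion, with no bound on
$z_Q-z_P$.

\begin{restatable}{maintheorem}{thmCell}\label{thm:cell}
Let $\sM$ be a loopless matroid on $E$. Let $P$ be a cell, of any dimension, of
a regular subdivision of a generalized permutohedron $Q$ into generalized
permutohedra. Then $h^*(\sM,P;t)\leq h^*(\sM,Q;t)$.
\end{restatable}

We record two consequences. The first says that every inclusion satisfies the
conjecture after an ample twist. The second concerns weak maps. We write
$P(\sN)$ for the base polytope of a matroid $\sN$.

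\begin{restatable}{maincorollary}{corTwist}\label{cor:twist}
Let $\sM$ be a loopless matroid on $E$.
\begin{enumerate}
  \item For all generalized permutohedra $P\subseteq Q$ and every ample $A$,
  \[
    h^*(\sM,P;t)\leq h^*(\sM,P+A;t)\leq h^*(\sM,Q+A;t).
  \]
  \item Let $\sN'$ be a paving matroid on $E$, all of whose bases are bases of a
  matroid $\sN$ on $E$. Then $h^*(\sM,P(\sN');t)\leq h^*(\sM,P(\sN);t)$.
\end{enumerate}
\end{restatable}

In low rank, Theorem~\ref{thm:cell} reduces the whole conjecture to a short
computation.

\begin{restatable}{maintheorem}{thmRank}\label{thm:rank3}
Conjecture~\ref{conj:EL} holds for every loopless matroid of rank at most three.
\end{restatable}

These results fall short of the full conjecture. In rank at least four we do
not treat inclusions that fail to factor into steps of the two kinds in
Theorems~\ref{thm:unit} and~\ref{thm:cell}; see Remark~\ref{rmk:remaining}.

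\subsection{Lattice points and a prototype}

Let $\Sigma_\sM$ be the Bergman fan, and let $w$ be a generic vector. Wang's
product rule for Grothendieck weights, combined with tropical convexity, gives
\begin{equation}\label{eq:intro-count}
  \chi(\sM,\cL_P)=\#\{m\in P\cap\Z^E:\text{the normal cone of $P$ at $m$ meets }
  \Sigma_\sM+w\};
\end{equation}
see \cite[Remark~4.3]{Wan26a}. This count is not visibly monotone. A vertex of
$P$ that is counted may lie in the interior of $Q$, where the normal cone is a
single point.

The prototype for our argument is Theorem~\ref{thm:cell}. A regular subdivision
of $Q$ has a dual polyhedral complex, which we use in place of the normal fan.
Let $\cK$ consist of those cells of the subdivision whose duals meet
$\Sigma_\sM+w$. We choose $w$ close to the dual of $P$ and show the following.
\begin{enumerate}
  \item[(i)] The cells of $\cK$ inside $P$ carry exactly the points counted in
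  \eqref{eq:intro-count}.
  \item[(ii)] The Ehrhart polynomial of $\cK$ is $\chi(\sM,\cL_Q^{\otimes q})$.
  \item[(iii)] Both $\cK$ and its part inside $P$ are Cohen--Macaulay.
\end{enumerate}
Stanley's argument then compares the two $h^*$-polynomials.

For a unit step, no subdivision into generalized permutohedra is given. We use
the subdivision obtained by lifting $P$ and $Q$ to two different heights. Its
new edges need not be parallel to any $e_i-e_j$, so its dual cells need not be
tropically convex. The main point of the paper is that they still meet
$\Sigma_\sM+w$ in sets that are empty or contractible
(Lemma~\ref{lem:contractible}). This one fact drives the proofs of both (ii)
and~(iii).

\subsection{Comparison with the method of Eur--Fink--Larson}

Eur--Fink--Larson replace $\sM$ by a Cohen--Macaulay union of toric strata in
$X_E$, and they read $h^*(\sM,P;t)$ from a section ring of this union. An
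inclusion $P\subseteq Q$ gives a map $\cL_P\to\cL_Q$ that vanishes along a
boundary divisor. This divisor can contain components of the union, so the map
of section rings need not be injective. We therefore subdivide $Q$ first and
select the strata afterwards.

For the trivial subdivision, our complex is the polytopal counterpart of their
degeneration. If $P$ is moreover the permutohedron, it is the incidence complex
of \cite[Appendix~A]{Wan26a}. We use the nerve argument given there, and we
obtain the vanishing of the homology of links from \cite{Wan26b}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. In
Section~\ref{sec:complexes}, we construct the complexes $\cK$, give a criterion
for them to be Cohen--Macaulay, and prove Theorem~\ref{thm:cell}. In
Section~\ref{sec:unit}, we prove Theorem~\ref{thm:unit}. In
Section~\ref{sec:consequences}, we deduce Theorem~\ref{thm:ample},
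Corollary~\ref{cor:twist}, and Theorem~\ref{thm:rank3}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\sM$ is a loopless matroid on $E$. Homology and face rings are
taken over $\Q$, and $\widetilde H_{-1}(\varnothing)=\Q$.

\subsection{Generalized permutohedra}

Let $N_\R=\R^E/\R(1,\ldots,1)$ and $M=\{m\in\Z^E:\sum_im_i=0\}$. Write
$\bar e_S$ for the image of $\sum_{i\in S}e_i$ in $N_\R$. The cones of the
\emph{braid fan} $\Sigma_E$ are spanned by the $\bar e_S$ for $S$ in a chain of
nonempty proper subsets of $E$. For a nonempty proper subset $S$ and
$u\in N_\R$, set
\[
  \gap_S(u)=\min_{i\in S}u_i-\max_{j\notin S}u_j.
\]
The sets with $\gap_S(u)>0$ form the chain of the smallest braid cone containing
$u$, and
\begin{equation}\label{eq:gap}
  u=\sum_{S:\,\gap_S(u)>0}\gap_S(u)\,\bar e_S.
\end{equation}

Translating $P$ and $Q$ by a common lattice vector changes none of our
statements. Until Section~\ref{sec:consequences} we therefore assume that all
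polytopes lie in $M_\R$. For a polytope $P$, let
$h_P(u)=\max_{x\in P}\langle x,u\rangle$, and let $P^u$ be the face where the
maximum is attained. The normal cone at $x\in P$ is
\[
  N(x,P)=\{u\in N_\R:x\in P^u\}.
\]
The edges of $P$ are parallel to vectors $e_i-e_j$ exactly when $h_P$ is linear
on every braid cone. In that case each $N(x,P)$ is a union of braid cones and is
cut out by inequalities $u_i\leq u_j$, and
\begin{equation}\label{eq:inequalities}
  P=\Bigl\{x\in M_\R:\sum_{i\in S}x_i\leq h_P(\bar e_S)
  \text{ for all }S\subseteq E\Bigr\}.
\end{equation}

The map $P\mapsto z_P$ is a bijection from generalized permutohedra in $M_\R$ to
submodular functions $z:2^E\to\Z$ with $z(\varnothing)=z(E)=0$; see
\cite[Chapter~44]{Sch03}. Submodularity is equivalent to the nonnegativity of
the numbers
\begin{equation}\label{eq:square}
  z(S\cup i)+z(S\cup j)-z(S)-z(S\cup\{i,j\})
  \qquad(i\neq j,\ \ i,j\notin S),
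\end{equation}
and $P$ is ample exactly when all of them are positive.

Let $X_E$ be the toric variety of $\Sigma_E$, let $D_S$ be the divisor of the ray
through $\bar e_S$, and set $\cL_P=\mathcal O(\sum_Sz_P(S)D_S)$. The opposite
sign convention, used in \cite{EFL25}, replaces $P$ by $-P$. Since
$z_{-P}(S)=z_P(E\setminus S)$, our results hold in either convention.

\subsection{Tropical convexity}

The \emph{Bergman fan} $\Sigma_\sM$ is the subfan of $\Sigma_E$ given by chains
of flats, and we use the same symbol for its support. Thus $u\in\Sigma_\sM$ if
and only if every set $\{i:u_i\geq c\}$ is a flat. We write
\[
  \cT_w=\Sigma_\sM+w\qquad(w\in N_\R).
\]

A subset of $N_\R$ is \emph{tropically convex} if its preimage in $\R^E$ is
closed under coordinatewise minimum. This property passes to intersections and
translates. It holds for the halfspaces $u_i-u_j\leq c$, and it holds for
$\cT_w$ because flats are closed under intersection. A nonempty tropically
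convex set is contractible \cite[Theorem~2]{DS04}.

We use two further facts from topology. First, suppose that a polyhedral set is
covered by finitely many closed polyhedral subsets, all of whose nonempty
intersections are contractible. Then it has the homotopy type of the nerve of
the cover \cite[Theorems~10.6 and~10.7]{Bjo95}. Second, a finite complex of
pointed polyhedra deformation retracts onto the union of its bounded cells,
since an unbounded pointed polyhedron deformation retracts onto its boundary.
Its Euler characteristic $\chi_{\mathrm{top}}$ is therefore the alternating
count of its bounded cells.

\subsection{The product rule}

For $\gamma\in\Sigma_E$, let $x_\gamma\in K(X_E)$ be the class of the structure
sheaf of the corresponding orbit closure. We regard $\chi(\sM,-)$ as a linear
function on $K(X_E)$. It sends $x_\gamma$ to $1$ if $\gamma\in\Sigma_\sM$ and to
$0$ otherwise; see \cite{LLPP24} and \cite[Section~2.5]{Wan26a}. We abbreviate
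$\chi(\sM,\cL_P)$ to $\chi(\sM,P)$.

Call $w\in N_\R$ \emph{general} if, for all $\sigma,\tau\in\Sigma_E$, it lies
either outside the cone $\tau-\sigma$ or in the interior of that cone in $N_\R$.
This holds outside a finite union of linear hyperplanes. For general $w$, the
nonempty sets
\[
  c=(\sigma+w)\cap\tau\qquad(\sigma\in\Sigma_\sM,\ \tau\in\Sigma_E)
\]
are the cells of a polyhedral structure on $\cT_w$. Such a cell meets the
relative interiors of $\sigma+w$ and $\tau$. It has dimension
$\dim\sigma+\dim\tau-n+1$ and recession cone $\rec(c)=\sigma\cap\tau$.

\begin{proposition}[Wang]\label{prop:product}
Let $w$ be general. For every generalized permutohedron $T$ and every
$\gamma\in\Sigma_E$,
\[
  \chi(\sM,\cL_T\,x_\gamma)
  =\sum_{m\in T\cap M}\ 
  \sum_{\substack{c\subseteq N(m,T)\\ \rec(c)=\gamma}}(-1)^{\dim c+\dim\gamma},
\]
where $c$ runs over the cells of $\cT_w$.
\end{proposition}

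\begin{proof}
Apply the product rule \cite[Proposition~2.4]{Wan26a} to the class representing
$\chi(\sM,-)$ and to $\cL_T$. It expresses the left side as the sum of
$(-1)^{\dim c+\dim\gamma}\chi(X_E,\cL_Tx_\tau)$ over the cells
$c=(\sigma+w)\cap\tau$ with $\sigma\cap\tau=\gamma$. Since $\cL_T$ is nef,
$\chi(X_E,\cL_Tx_\tau)$ is the number of $m\in T\cap M$ with
$\tau\subseteq N(m,T)$. As $c$ meets the relative interior of $\tau$, this
condition is equivalent to $c\subseteq N(m,T)$.
\end{proof}

For $\gamma=\{0\}$, the inner sum is the Euler characteristic of the tropically
convex set $\cT_w\cap N(m,T)$. This recovers the count
\cite[Remark~4.3]{Wan26a}:
\begin{equation}\label{eq:count}
  \chi(\sM,T)=\#\{m\in T\cap M:\cT_w\cap N(m,T)\neq\varnothing\}.
\end{equation}

\subsection{A vanishing theorem}

For a generalized permutohedron $Q$, let $L_Q\subseteq N_\R$ be the space of
linear functions that are constant on $Q$. Let $\phi_Q:N_\R\to N_\R/L_Q$ be the
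quotient map, and set
\[
  d(\sM,Q)=\dim\phi_Q(\Sigma_\sM).
\]
The next statement combines four results of \cite{Wan26b}. The vanishing theorem
for halfspaces that precedes them is due to Adiprasito--Bj\"orner \cite{AB14}.

\begin{theorem}[Wang]\label{thm:vanishing}
Let $\Gamma\subseteq N_\R$ be a polyhedron of codimension $k$ whose lineality
space is $L_Q$, and let $\partial\Gamma$ be its relative boundary. Then
\[
  H_j(\Sigma_\sM\cap\Gamma,\ \Sigma_\sM\cap\partial\Gamma)=0
  \qquad\text{for all }j<d(\sM,Q)-k.
\]
\end{theorem}

\begin{proof}
Write $\phi=\phi_Q$ and $d=d(\sM,Q)$. We may assume that $d\geq1$. The
local-to-global theorem \cite[Theorem~1.4]{Wan26b} gives the conclusion provided
that $\widetilde H_j(\Sigma_\sM\setminus\phi^{-1}(K))=0$ for all $j<d-1$ and all
pointed polyhedral cones $K$. By \cite[Theorem~1.5]{Wan26b}, which applies to
Bergman fans, this group injects into
$\widetilde H_j(\Sigma_\sM\setminus L_Q)$. The set $\Sigma_\sM\setminus L_Q$ is
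nonempty. It thus suffices to show that $p\geq d$ whenever $p\geq1$ and
$\widetilde H^{p-1}(\Sigma_\sM\setminus L_Q;\R)\neq0$.

Let $\mathcal P_Q$ be the finest partition of $E$ in which $i$ and $j$ share a
block whenever $Q$ has an edge parallel to $e_i-e_j$. Then $L_Q$ consists of the
vectors that are constant on its blocks. By \cite[Proposition~1.12]{Wan26b}, a
nonzero cohomology class as above gives a nonzero element $\zeta$ of degree $p$
in the reduced Orlik--Solomon algebra of $\sM$, with $(x_i-x_j)\zeta=0$ whenever
$i$ and $j$ share a block. Here the $x_i$ are the standard generators. The
relation $(x_i-x_j)\zeta=0$ therefore defines a partition $\mathcal P$ that
coarsens $\mathcal P_Q$, and \cite[Theorem~1.13]{Wan26b} states that
\[
  \sum_{S\in\mathcal P}(\rk_\sM(S)-1)\leq p.
\]
The map $\phi$ factors through the product of the coordinate projections to the
blocks $S\in\mathcal P$. This product sends $\Sigma_\sM$ into
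$\prod_S\Sigma_{\sM|S}$, whose dimension is the left side above. Hence
$d\leq p$.
\end{proof}

\subsection{Cohen--Macaulay polytopal complexes}

Let $\cK$ be a nonempty finite complex of lattice polytopes in $M_\R$. We call
$\cK$ \emph{Cohen--Macaulay} if some triangulation of its support $|\cK|$ is
Cohen--Macaulay. Every triangulation then has this property \cite{Mun84}. For a
cell $G$, let $\cK_{>G}$ be the order complex of the poset of cells that
strictly contain $G$.

\begin{lemma}\label{lem:reisner}
Suppose that $\dim\cK\leq d$, that $|\cK|$ is contractible, and that
$\widetilde H_j(\cK_{>G})=0$ for every nonempty cell $G$ and every
$j<d-\dim G-1$. Then $\cK$ is Cohen--Macaulay of dimension $d$.
\end{lemma}

\begin{proof}
The case $j=-1$ shows that all maximal cells have dimension $d$. In the
barycentric subdivision, the link of a chain $G_0\subsetneq\cdots\subsetneq G_k$
is the join of $\cK_{>G_k}$ with a sphere of dimension $\dim G_k-k-1$. Its
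reduced homology vanishes below degree $d-k-1$, so Reisner's criterion
\cite{Rei76} applies.
\end{proof}

Define $h^*(\cK;t)$ by
\[
  1+\sum_{q\geq1}\#(q|\cK|\cap M)\,t^q=\frac{h^*(\cK;t)}{(1-t)^{\dim\cK+1}}.
\]
The following lemma is a form of Stanley's theorem \cite{Sta93}. We include the
argument because the two complexes may have different dimensions.

\begin{lemma}\label{lem:stanley}
Let $P$ be a polytope that meets each cell of $\cK$ in a face of that cell,
possibly empty. Let $\cK|_P$ be the subcomplex of cells contained in $P$. If
$\cK$ and $\cK|_P$ are nonempty and Cohen--Macaulay, then
$h^*(\cK|_P;t)\leq h^*(\cK;t)$.
\end{lemma}

\begin{proof}
Choose a triangulation $\Delta$ of $\cK$ without new vertices. The subcomplex
$\Delta'$ induced on the vertices in $P$ triangulates $\cK|_P$. Sorting the
lattice points of the cone over $|\cK|$ by their fractional parts gives the
formula of Betke--McMullen \cite{BM85},
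\[
  h^*(\cK;t)=\sum_{F\in\Delta}B_F(t)\,h(\link_\Delta F;t).
\]
Here $h$ is the usual $h$-polynomial, and $B_F(t)$ counts by height the lattice
points in the open parallelepiped spanned by $F\times\{1\}$, with
$B_\varnothing=1$. The same formula holds for $\Delta'$. It is therefore enough
to compare the links $\Lambda'\subseteq\Lambda$ of a face $F\in\Delta'$ in
$\Delta'$ and in $\Delta$.

Both links are Cohen--Macaulay, and $\Lambda'$ is the subcomplex of $\Lambda$
induced on the vertices in $P$. Let their facets have $a$ and $b$ vertices,
respectively. In the face ring $\Q[\Lambda]$, choose generic linear forms
$\theta_1,\ldots,\theta_a$. Choose $\theta_{a+1},\ldots,\theta_b$ generic among
the linear forms in the vertices outside $P$. Each facet of $\Lambda$ has at
least $b-a$ vertices outside $P$, so these $b$ forms restrict to a basis on each
facet. Hence they form a system of parameters \cite[Lemma~III.2.4]{Sta96}. In
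$\Q[\Lambda']$, the first $a$ forms are a system of parameters and the others
vanish. We obtain a graded surjection
\[
  \Q[\Lambda]/(\theta_1,\ldots,\theta_b)\longrightarrow
  \Q[\Lambda']/(\theta_1,\ldots,\theta_a).
\]
The Hilbert series of these rings are $h(\Lambda;t)$ and $h(\Lambda';t)$.
\end{proof}

\section{Complexes attached to regular subdivisions}\label{sec:complexes}

\subsection{Construction and Cohen--Macaulayness}

Let $Q$ be a generalized permutohedron. A regular lattice subdivision $\cS$ of
$Q$ is given by a convex function
\[
  f(u)=\max_i\bigl(\langle m_i,u\rangle-a_i\bigr)\qquad(u\in N_\R),
\]
where the $a_i$ are real and the $m_i$ are finitely many lattice points with
convex hull $Q$. The cells of $\cS$ are the subdifferentials
\[
  \partial f(u)=\conv\{m_i:\text{the $i$-th term attains the maximum at $u$}\}.
\]
For now, we do not require them to be generalized permutohedra.

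The \emph{dual} of a nonempty cell $G$ is
$\Gamma_G=\{u:G\subseteq\partial f(u)\}$. It is a polyhedron of codimension
$\dim G$ with lineality space $L_Q$, and its nonempty faces are the $\Gamma_H$
with $H\supseteq G$. For $x\in Q$, set
\[
  \Gamma(x)=\{u:x\in\partial f(u)\}.
\]
This is the dual of the cell whose relative interior contains $x$, and its
recession cone is $N(x,Q)$.

\begin{definition}
For $w\in N_\R$, let $\cK_w(f)$ be the subcomplex of $\cS$ formed by the cells
$G$ with $\cT_w\cap\Gamma_G\neq\varnothing$. Its support is
\[
  |\cK_w(f)|=\{x\in Q:\cT_w\cap\Gamma(x)\neq\varnothing\}.
\]
\end{definition}

Let $Z(f)$ be the union of the affine subspaces
\[
  \operatorname{aff}(\Gamma_G)+\operatorname{span}(\sigma)
  \qquad(G\in\cS,\ \dim G>d(\sM,Q),\ \sigma\in\Sigma_\sM).
\]
Each of them is proper, as one sees by counting dimensions modulo $L_Q$. If
$w\notin Z(f)$, then $\dim\cK_w(f)\leq d(\sM,Q)$.

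\begin{proposition}\label{prop:CM}
Suppose that $w\notin Z(f)$ and that $\cT_w\cap\Gamma(x)$ is empty or
contractible for every $x\in Q$. Then $\cK_w(f)$ is Cohen--Macaulay of dimension
$d(\sM,Q)$.
\end{proposition}

\begin{proof}
Write $\cK=\cK_w(f)$, $d=d(\sM,Q)$, and $C_H=\cT_w\cap\Gamma_H$. Let $G$ be a
cell of $\cK$, possibly empty. We claim that
\begin{equation}\label{eq:nerve}
  \cK_{>G}\simeq\bigcup_{H\supsetneq G}C_H.
\end{equation}
Let $H$ range over the minimal cells of $\cK$ that strictly contain $G$. The sets
$C_H$ cover the right side. The left side is covered by the order complexes
$\cK_{\geq H}$ of the cells containing $H$.

Take some of these minimal cells $H_1,\ldots,H_k$. If no cell of $\cK$ contains
them all, then $\bigcap_iC_{H_i}$ and $\bigcap_i\cK_{\geq H_i}$ are both empty.
Otherwise there is a smallest such cell $H'$, and the two intersections are
$C_{H'}$ and $\cK_{\geq H'}$. The first is contractible by hypothesis, and the
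second is a cone. So the two covers have the same nerve, and the nerve theorem
gives \eqref{eq:nerve}.

For $G=\varnothing$, we obtain $|\cK|\simeq\cT_w$, which is contractible. For
$G\neq\varnothing$, the right side of \eqref{eq:nerve} is
$\cT_w\cap\partial\Gamma_G$. Since $C_G$ is contractible,
\[
  \widetilde H_j(\cK_{>G})\cong
  H_{j+1}(\cT_w\cap\Gamma_G,\ \cT_w\cap\partial\Gamma_G).
\]
By Theorem~\ref{thm:vanishing}, applied to $\Gamma_G-w$, this group vanishes for
$j+1<d-\dim G$. Now apply Lemma~\ref{lem:reisner}.
\end{proof}

The trivial subdivision of $P$ is given by $f=h_P$.

\begin{corollary}\label{cor:trivial}
Let $P$ be a generalized permutohedron, and let $w\notin Z(h_P)$ be general.
Then $\cK_w(h_P)$ is Cohen--Macaulay, and $h^*(\cK_w(h_P);t)=h^*(\sM,P;t)$.
\end{corollary}

\begin{proof}
Here $\Gamma(x)=N(x,P)$ is tropically convex, so Proposition~\ref{prop:CM}
applies. By \eqref{eq:count} for $T=qP$, the set $q|\cK_w(h_P)|$ contains
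$\chi(\sM,qP)$ lattice points for every $q\geq1$. The two generating series also
have the same constant term $1$, and the degree of the Ehrhart polynomial of a
complex is its dimension.
\end{proof}

\subsection{Subdivisions into generalized permutohedra}

In this subsection, assume that every cell of $\cS$ is a generalized
permutohedron. The dual of a vertex is cut out by one inequality for each edge at
that vertex, and each inequality has the form $u_i-u_j\leq c$. Every dual is an
intersection of duals of vertices. Hence all $\Gamma(x)$ are tropically convex.

For each cell $G$, fix a point $u_G$ with $\partial f(u_G)=G$. For small $v$ we
have $\partial f(u_G+v)=G^v$. Consequently, for $x\in G$,
\begin{equation}\label{eq:tangent}
  \Gamma(x)\subseteq u_G+N(x,G),\quad\text{with equality near $u_G$}.
\end{equation}
Fix a finite union $Z$ of proper affine subspaces that contains $Z(f)$, such that
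all the vectors $w-u_G$ are general whenever $w\notin Z$.

\begin{lemma}\label{lem:cell-count}
For $w\notin Z$ and $q\geq1$, the set $q|\cK_w(f)|$ contains exactly
$\chi(\sM,qQ)$ lattice points.
\end{lemma}

\begin{proof}
Let $\cS^\circ$ be the set of cells whose duals are bounded modulo $L_Q$. The
indicator function of a pointed polyhedron is the alternating sum of the
indicator functions of its tangent cones along its bounded faces. This follows
from the Brianchon--Gram identity for a distant truncation, in which the two
terms coming from each unbounded face cancel. By \eqref{eq:tangent},
\[
  \mathbf 1_{\Gamma(x)}
  =\sum_{G\in\cS^\circ,\ x\in G}(-1)^{\dim Q-\dim G}\,\mathbf 1_{u_G+N(x,G)}.
\]
Intersect these polyhedra with $\cT_w$ and with the compact set
$\{u:u_i-u_j\leq\rho\text{ for all }i,j\}$ for large $\rho$, and take Euler
characteristics. All the intersections are tropically convex, so each nonempty
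one contributes $1$. Now put $x=m/q$, sum over $m\in qQ\cap M$, and apply
\eqref{eq:count} to $qG$ and $w-u_G$. We obtain
\[
  \#(q|\cK_w(f)|\cap M)=\sum_{G\in\cS^\circ}(-1)^{\dim Q-\dim G}\chi(\sM,qG).
\]
In particular, the left side does not depend on $w\notin Z$.

Choose a general $w_0$ that is not parallel to any of the subspaces in $Z$. Then
$sw_0\notin Z$ for large $s$. For $\sigma\in\Sigma_\sM$, the polyhedron
$\Gamma(x)-\sigma$ has recession cone $N(x,Q)-\sigma$, and $w_0$ lies either in
the interior of this cone or outside it. So for large $s$ we have
$sw_0\in\Gamma(x)-\sigma$ if and only if $w_0\in N(x,Q)-\sigma$. Only finitely
many polyhedra occur here. Hence, for large $s$ and all $x\in Q$, the set
$\cT_{sw_0}$ meets $\Gamma(x)$ if and only if $\cT_{w_0}$ meets $N(x,Q)$. By
\eqref{eq:count}, the count for $w=sw_0$ is $\chi(\sM,qQ)$.
\end{proof}

\thmCell*

\begin{proof}
Choose a general $w_0\notin Z(h_P)$ that is not parallel to any of the subspaces
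in $Z$. Set $w=u_P+\epsilon w_0$ for small $\epsilon>0$, so that $w\notin Z$. By
Proposition~\ref{prop:CM} and Lemma~\ref{lem:cell-count}, the complex $\cK_w(f)$
is Cohen--Macaulay and has $h^*$-polynomial $h^*(\sM,Q;t)$.

For $x\in P$, we have
\[
  \cT_w\cap\bigl(u_P+N(x,P)\bigr)=u_P+\epsilon\bigl(\cT_{w_0}\cap N(x,P)\bigr).
\]
By \eqref{eq:tangent}, it follows that for small $\epsilon$ the set $\cT_w$ meets
$\Gamma(x)$ if and only if $\cT_{w_0}$ meets $N(x,P)$. Thus
$\cK_w(f)|_P=\cK_{w_0}(h_P)$. Since $P$ is a cell of $\cS$, it meets every cell
in a face. The theorem follows from Corollary~\ref{cor:trivial} and
Lemma~\ref{lem:stanley}.
\end{proof}

\section{Monotonicity for unit steps}\label{sec:unit}

\thmUnit*

Throughout this section, $P\subseteq Q$ is a unit step. Set
\[
  \delta=h_Q-h_P,\qquad \mathcal D=\{S\subseteq E:\delta(\bar e_S)=1\}.
\]
The function $\delta$ is linear on each braid cone, and $\delta(\bar e_S)=0$ for
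$S\notin\mathcal D$. Neither $\varnothing$ nor $E$ belongs to $\mathcal D$. By
\eqref{eq:gap},
\begin{equation}\label{eq:delta-gap}
  \delta(u)=\sum_{S\in\mathcal D:\ \gap_S(u)>0}\gap_S(u),
\end{equation}
and this sum has fewer than $n$ terms.

\subsection{The two-level subdivision}

For $R>0$, consider the regular lattice subdivision of $Q$ given by
\[
  f_R=\max(h_P,\ h_Q-R).
\]
The polytope $P=\partial f_R(0)$ is one of its cells. To describe the duals, set
$P_\lambda=(1-\lambda)P+\lambda Q$ for $0\leq\lambda\leq1$. These polytopes
increase with $\lambda$, and their support functions are $h_P+\lambda\delta$. For
$x\in Q$, let $\lambda(x)$ be the least $\lambda$ with $x\in P_\lambda$.

\begin{lemma}\label{lem:duals}
Let $x\in Q$ and $\lambda=\lambda(x)$. For the subdivision given by $f_R$,
\[
  \Gamma(x)=N(x,P_\lambda)\cap
  \begin{cases}
    \{\delta\leq R\},&\lambda=0,\\
    \{\delta=R\},&0<\lambda<1,\\
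    \{\delta\geq R\},&\lambda=1.
  \end{cases}
\]
If $q\geq1$ and $m\in qQ\cap M$, then $q\lambda(m/q)$ is an integer.
\end{lemma}

\begin{proof}
The cell $\partial f_R(u)$ is $P^u$ if $\delta(u)<R$, and it is $Q^u$ if
$\delta(u)>R$. If $\delta(u)=R$, it is
$\conv(P^u\cup Q^u)=\bigcup_\mu P_\mu^u$. Hence $x\in\partial f_R(u)$ if and only
if there is some $\mu\in[0,1]$ such that $x\in P_\mu^u$, with $\delta(u)\geq R$
when $\mu>0$ and $\delta(u)\leq R$ when $\mu<1$.

Any such $\mu$ equals $\lambda(x)$. This is clear if $\mu=0$. If $\mu>0$, then
$\delta(u)>0$ and $\langle x,u\rangle=h_P(u)+\mu\delta(u)$, so $x$ lies in no
$P_{\mu'}$ with $\mu'<\mu$. This proves the first assertion.

By \eqref{eq:inequalities}, the number $q\lambda(m/q)$ is the maximum of $0$ and
the integers $\sum_{i\in S}m_i-qz_P(S)$ for $S\in\mathcal D$.
\end{proof}

We now fix $w$ and $R$. Note that $Z(f_R)=R\cdot Z(f_1)$. Choose a general
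$w\notin Z(h_P)$ that avoids those subspaces in $Z(f_1)$ which pass through the
origin. Then $w\notin Z(f_R)$ for all large $R$.

Consider the sets $C=\cT_w\cap N$, where $N$ is a normal cone of some
$P_\lambda$. They are tropically convex. There are finitely many of them, since
each $N$ is a union of braid cones. Write $C^{\leq R}$, $C^{=R}$, and
$C^{\geq R}$ for the parts of $C$ where $\delta\leq R$, $\delta=R$, and
$\delta\geq R$. We take $R$ so large that $w\notin Z(f_R)$ and the following
conditions hold for all these sets $C$.
\begin{enumerate}
  \item[(R1)] The value of $\delta$ at every zero-dimensional cell of $\cT_w$ is
  less than $R$.
  \item[(R2)] If $\gap_S$ is bounded above on $C$, then $\gap_S<R$ on $C$.
  \item[(R3)] The map $\delta:C^{\geq R}\to[R,\infty)$ is a trivial fibration,
  possibly with empty fiber.
\end{enumerate}
Condition (R3) holds for large $R$ by semialgebraic triviality \cite{Har80}. It
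implies that the inclusions
\begin{equation}\label{eq:retracts}
  C^{\leq R}\subseteq C,\qquad C^{=R}\subseteq C^{\geq R},\qquad
  C^{\geq nR}\subseteq C^{\geq R}
\end{equation}
are homotopy equivalences.

\subsection{Contractibility of the level sets}

The set $C^{\geq R}$ need not be tropically convex. We compare it with a union of
tropically convex sets whose nerve is a cone.

\begin{lemma}\label{lem:contractible}
Let $N$ be a normal cone of $P_\lambda$ with $\lambda>0$, and let
$C=\cT_w\cap N$. Then $C^{=R}$ and $C^{\geq R}$ are both empty or both
contractible.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of $S\in\mathcal D$ for which $\gap_S$ is unbounded
above on $C$. Set
\[
  Y_S=\{u\in C:\gap_S(u)\geq R\},\qquad Y=\bigcup_{S\in\mathcal V}Y_S.
\]
The condition $\gap_S\geq R$ is a system of inequalities $u_i-u_j\geq R$. Hence
every intersection of sets $Y_S$ is tropically convex. By \eqref{eq:delta-gap}
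and (R2),
\begin{equation}\label{eq:sandwich}
  C^{\geq nR}\subseteq Y\subseteq C^{\geq R}.
\end{equation}
If $\mathcal V$ is empty, then $C^{\geq nR}$ is empty, and we are done by
\eqref{eq:retracts}. Assume that $\mathcal V$ is nonempty.

We first show that $\mathcal V$ is closed under intersection. Let
$S,S'\in\mathcal V$. Since $N$ is a union of braid cones and contains points with
positive gap at $S$, it contains $\bar e_S$. Likewise it contains
$\bar e_{S'}$. The function $(1-\lambda)h_P+\lambda h_Q$ is linear on $N$, both
summands are convex, and $\lambda>0$. Hence $h_Q$ is linear on $N$. Evaluating it
at $\bar e_S+\bar e_{S'}=\bar e_{S\cap S'}+\bar e_{S\cup S'}$ gives
\[
  z_Q(S\cap S')+z_Q(S\cup S')=z_Q(S)+z_Q(S').
\]
Subtracting the submodular inequality for $z_P$, we find
\[
  \delta(\bar e_{S\cap S'})+\delta(\bar e_{S\cup S'})\geq2.
\]
Both terms are at most $1$, so $S\cap S'\in\mathcal D$. In particular,
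$S\cap S'$ is nonempty.

Given $\rho>0$, choose representatives $u,u'\in\R^E$ of points of $C$ such that
$u\geq\rho$ on $S$ and $u\leq0$ off $S$, and such that $u'\geq\rho$ on $S'$ and
$u'\leq0$ off $S'$. Then $\min(u,u')$ represents a point of $C$ whose gap at
$S\cap S'$ is at least $\rho$. Thus $S\cap S'\in\mathcal V$.

Next we show that distinct sets $S_1,\ldots,S_k\in\mathcal V$ satisfy
$\bigcap_iY_{S_i}\neq\varnothing$ if and only if they form a chain. Necessity
holds because the sets with positive gap at a given point form a chain. For
sufficiency, let $S_1\subsetneq\cdots\subsetneq S_k$. By induction on $k$, choose
$u\in\R^E$ representing a point of $C$ with gap at least $R$ at each of
$S_1,\ldots,S_{k-1}$. Since $S_k\in\mathcal V$, some point of $C$ has a
representative $u'$ with
\[
  u'_i\geq\max_ju_j\quad(i\in S_k),\qquad
  u'_i\leq\min_ju_j-R\quad(i\notin S_k).
\]
The vector $\min(u,u')$ agrees with $u$ on $S_k$ and with $u'$ off $S_k$. It
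represents a point of $C$ with gap at least $R$ at each of $S_1,\ldots,S_k$.

The nerve of the cover of $Y$ by the sets $Y_S$ is therefore the order complex of
$\mathcal V$. This poset has a least element, so $Y$ is contractible. By
\eqref{eq:sandwich}, the homotopy equivalence $C^{\geq nR}\subseteq C^{\geq R}$
factors through a contractible space. Hence $C^{\geq R}$ is contractible, and so
is $C^{=R}$.
\end{proof}

\subsection{The lattice point count}

We count the lattice points of $qQ$ one shell at a time. This uses the product
rule at all cones $\gamma$, and not only at the origin.

\begin{proposition}\label{prop:shell}
Let $1\leq b\leq q$ be integers, and set
\[
  T=(q-b)P+bQ,\qquad T'=(q-b+1)P+(b-1)Q.
\]
Then
\[
  \chi(\sM,T)-\chi(\sM,T')
  =\#\{m\in T\cap M:\cT_w\cap N(m,T)\cap\{\delta=R\}\neq\varnothing\}.
\]
\end{proposition}

\begin{proof}
Let $\Sigma_{\mathcal D}$ be the set of nonzero braid cones all of whose rays are
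indexed by members of $\mathcal D$. We have
$\cL_{T'}=\cL_T\otimes\mathcal O(-\sum_{S\in\mathcal D}D_S)$ and
$[\mathcal O(-D_S)]=1-[\mathcal O_{D_S}]$. Distinct boundary divisors meet
transversally, and they have a common point exactly when their sets form a chain.
Expanding the product over $S\in\mathcal D$ gives
\[
  [\cL_T]-[\cL_{T'}]
  =\sum_{\gamma\in\Sigma_{\mathcal D}}(-1)^{\dim\gamma-1}[\cL_T]\,x_\gamma.
\]
By Proposition~\ref{prop:product},
\begin{equation}\label{eq:shell}
  \chi(\sM,T)-\chi(\sM,T')
  =\sum_{m\in T\cap M}\ 
  \sum_{\substack{c\subseteq N(m,T)\\ \rec(c)\in\Sigma_{\mathcal D}}}
  (-1)^{\dim c-1}.
\end{equation}

Fix $m$, and let $C=\cT_w\cap N(m,T)$. On each cell $c$ of $C$, the function
$\delta$ is linear and nonnegative, and by (R1) it is less than $R$ at the
vertices. Thus $c$ meets $\{\delta=R\}$ if and only if $\delta$ does not vanish
identically on $\rec(c)$. In that case the slice $c\cap\{\delta=R\}$ meets the
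relative interior of $c$, has dimension $\dim c-1$, and has recession cone
$\rec(c)\cap\{\delta=0\}$.

These slices make $C^{=R}$ into a complex of pointed polyhedra. The slice of $c$
is nonempty and bounded exactly when $\rec(c)\in\Sigma_{\mathcal D}$. The inner
sum in \eqref{eq:shell} is therefore $\chi_{\mathrm{top}}(C^{=R})$. Since
$T=qP_{b/q}$ and $b>0$, Lemma~\ref{lem:contractible} shows that this number is
$1$ if $C^{=R}$ is nonempty and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Let $\cK=\cK_w(f_R)$. By Lemma~\ref{lem:duals}, each set $\cT_w\cap\Gamma(x)$ is
one of $C^{\leq R}$, $C^{=R}$, and $C^{\geq R}$, where
$C=\cT_w\cap N(x,P_{\lambda(x)})$. If $\lambda(x)=0$, it is homotopy equivalent to
the tropically convex set $C$ by \eqref{eq:retracts}. If $\lambda(x)>0$, then
Lemma~\ref{lem:contractible} applies. In both cases it is empty or contractible,
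so $\cK$ is Cohen--Macaulay by Proposition~\ref{prop:CM}. The case $\lambda(x)=0$
also shows that
\[
  \cK|_P=\cK_w(h_P).
\]

Let $q\geq1$. Sort the lattice points $m$ of $q|\cK|$ by the value
$b=q\lambda(m/q)$, which is an integer by Lemma~\ref{lem:duals}. The number with
$b=0$ is $\chi(\sM,qP)$ by \eqref{eq:count}.

Fix $b\geq1$, and let $T=qP_{b/q}$. If $m\in T$ and $\delta$ is positive
somewhere on $N(m,T)$, then $q\lambda(m/q)=b$, as in the proof of
Lemma~\ref{lem:duals}. Also, $C^{=R}$ is nonempty exactly when $C^{\geq R}$ is.
So the lattice points of $q|\cK|$ with this value of $b$ are precisely those
counted in Proposition~\ref{prop:shell}. Summing over $b$ gives
\[
  \#(q|\cK|\cap M)
  =\chi(\sM,qP)+\sum_{b=1}^q\bigl(\chi(\sM,qP_{b/q})-\chi(\sM,qP_{(b-1)/q})\bigr)
  =\chi(\sM,qQ).
\]
Hence $h^*(\cK;t)=h^*(\sM,Q;t)$. Since $P$ is a cell of the subdivision,
Corollary~\ref{cor:trivial} and Lemma~\ref{lem:stanley} give
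\[
  h^*(\sM,P;t)=h^*(\cK|_P;t)\leq h^*(\cK;t)=h^*(\sM,Q;t).\qedhere
\]
\end{proof}

\section{Ample polytopes and matroids of low rank}\label{sec:consequences}

\subsection{Rounding}

\thmAmple*

\begin{proof}
Translate both polytopes into $M_\R$. Choose an integer $\ell\geq1$ with
$z_Q-z_P\leq\ell$. For $0\leq k\leq\ell$, set
\[
  y_k=\Bigl(1-\frac k\ell\Bigr)z_P+\frac k\ell z_Q,\qquad
  z_k(S)=\lfloor y_k(S)\rfloor.
\]
By ampleness, each expression \eqref{eq:square} is at least $1$ for $z_P$ and for
$z_Q$, and hence for $y_k$. Rounding down lowers each of its two added terms by
less than $1$, and it does not raise the two subtracted terms. So the expression
for $z_k$ is an integer greater than $-1$.

Thus $z_k$ is submodular, and it defines a generalized permutohedron $T_k$, which
need not be ample. We have $T_0=P$ and $T_\ell=Q$. Since
$0\leq y_k-y_{k-1}\leq1$, the difference $z_k-z_{k-1}$ takes values in
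$\{0,1\}$. Each inclusion $T_{k-1}\subseteq T_k$ is therefore a unit step, and
Theorem~\ref{thm:unit} applies to it.
\end{proof}

\corTwist*

\begin{proof}
For (1), choose $v$ in the interior of a maximal braid cone. The function
$f(u)=h_P(u)+h_A(u+v)$ gives a regular subdivision of $P+A$ with cells
$P^u+A^{u+v}$, all of which are generalized permutohedra. The cell at $u=0$ is a
lattice translate of $P$. Theorem~\ref{thm:cell} gives the first inequality.
Both $P+A$ and $Q+A$ are ample, so Theorem~\ref{thm:ample} gives the second.

For (2), let $s$ be the common rank of $\sN'$ and $\sN$. Since $\sN'$ is paving,
every $S\subseteq E$ satisfies
\[
  \min(|S|,s-1)\leq\rk_{\sN'}(S)\leq\rk_\sN(S)\leq\min(|S|,s).
\]
Hence $P(\sN')\subseteq P(\sN)$ is a unit step.
\end{proof}

\subsection{Rank at most three}

\thmRank*

\begin{proof}
The numbers $\chi(\sM,qP)$ depend only on the lattice of flats of $\sM$ and on the
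values of $z_P$ on flats \cite{LLPP24}. Summing the coordinates within each
parallel class sends generalized permutohedra to generalized permutohedra, and it
preserves these values and inclusions. We may thus assume that $\sM$ is simple.

The hyperplanes $x_i=z_P(\{i\})$ cut $Q$ into its intersections with integral
boxes, which are generalized permutohedra \cite[Chapter~44]{Sch03}. This
subdivision is regular, with height function $\sum_i\max(x_i-z_P(\{i\}),0)$. The
cell on which the height vanishes contains $P$. By Theorem~\ref{thm:cell}, we may
replace $Q$ by this cell. After a common translation in $\Z^E$, we then have
\[
  z_P(\{i\})=z_Q(\{i\})=0\quad(i\in E),\qquad z_P(E)=z_Q(E)=-k
\]
for some integer $k$. In rank at most two, $z_P$ and $z_Q$ now agree on all
flats, and we are done.

Suppose that the rank is three. For each flat $H$ of rank two, set $a_H=-z_P(H)$
and $b_H=-z_Q(H)$. Then $a_H\geq b_H\geq0$. Let $\cL_S$ be the line bundle of the
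simplex $-\conv\{e_i:i\in S\}$. Comparing values on flats shows that $\cL_P$ and
\[
  \cL_E^{\otimes(k-\sum_Ha_H)}\otimes\bigotimes_H\cL_H^{\otimes a_H}
\]
have the same class in the $K$-ring of $\sM$.

The dragon Hall--Rado formula \cite[Corollary~7.5]{LLPP24} states that
$\chi(\sM,\bigotimes_S\cL_S^{\otimes t_S})$ is the sum of
$\prod_S\binom{t_S+k_S-1}{k_S}$ over certain multisets of sets $S$, with
multiplicities $k_S$. These are the multisets in which any $j\geq1$ members have
a union of rank at least $j+1$. In our case they are all multisets of size at
most two, except those that repeat a flat of rank two. Evaluating the sum gives
\[
  p(q):=\chi(\sM,qP)=\binom{qk+2}{2}-\sum_H\binom{qa_H+1}{2}.
\]
The polynomial $\tilde p(q):=\chi(\sM,qQ)$ is given by the same formula with
$b_H$ in place of $a_H$.

We may assume that $a_H>b_H$ for some $H$. Then $\tilde p(1)\geq p(1)+1$ and
$\tilde p(-1)\geq p(-1)$. The coefficient of $q^2$ in $p$ is nonnegative by
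\eqref{eq:count}, and the one in $\tilde p$ is strictly larger. So $\tilde p$ has
degree two, and
\[
  h^*(\sM,Q;t)=1+(\tilde p(1)-3)\,t+\tilde p(-1)\,t^2.
\]
These coefficients are nonnegative \cite[Theorem~B]{EFL25}. According as $p$ has
degree $2$, $1$, or $0$, the polynomial $h^*(\sM,P;t)$ is
\[
  1+(p(1)-3)\,t+p(-1)\,t^2,\qquad 1+(p(1)-2)\,t,\qquad\text{or}\qquad 1.
\]
In each case it is at most $h^*(\sM,Q;t)$.
\end{proof}

\begin{remark}\label{rmk:remaining}
Theorems~\ref{thm:unit} and~\ref{thm:cell} prove Conjecture~\ref{conj:EL} for
every inclusion that is a composite of unit steps and inclusions of cells. We do
not know whether every inclusion is such a composite.

The subdivision given by $f_R$ exists for every pair $P\subseteq Q$, but our
analysis of it uses the bound $z_Q-z_P\leq1$ three times. The bound makes the
levels in Lemma~\ref{lem:duals} integral. It makes the family $\mathcal V$ in
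Lemma~\ref{lem:contractible} closed under intersection. Finally, it makes the
divisor in Proposition~\ref{prop:shell} reduced.
\end{remark}

\end{document}
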